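\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[centering,heightrounded]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\pt}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Hr}{H^1_{\mathrm{rad}}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\title[Instability of stationary solutions for all exponents]{Instability of stationary solutions for double power nonlinear Schr\"odinger equations for all exponents and dimensions}
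\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The nonlinear Schr\"odinger equation with a defocusing power $p$ and a higher focusing power $q$ has an algebraically decaying stationary solution $\phi_0$, which is the zero-frequency limit of its ground state standing waves. It is known that $\phi_0$ is unstable when the slope of the mass at zero frequency is negative, and this criterion has been conjectured to be sharp. We prove that $\phi_0$ is unstable in every dimension and for all energy-subcritical exponents for which it belongs to $H^1$, whatever the sign of the slope. In particular the criterion is not sharp, and $\phi_0$ can be an unstable limit of stable standing waves. When the slope is positive, we also find the exact order of the time that the solution with initial data $\lambda\phi_0$, $\lambda<1$, needs to leave a neighborhood of $\phi_0$. The proof rests on a virial identity whose weight grows like $r^{1-d}\phi_0(r)^{-2}$.
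\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{eq:nls}
 i\pt_tu=-\Delta u+|u|^{p-1}u-|u|^{q-1}u,\quad (t,x)\in\R\times\R^d,
\end{equation}
where $d\ge1$ and $1<p<q<1+4/(d-2)_+$. Initial data in $H^1(\R^d)$ give rise to unique maximal solutions, which conserve the $L^2$-norm and the energy
\[
 E(u)=\frac12\|\nabla u\|_{L^2}^2+\frac1{p+1}\|u\|_{L^{p+1}}^{p+1}-\frac1{q+1}\|u\|_{L^{q+1}}^{q+1},
\]
and which are global if their $H^1$-norm stays bounded (see \cite[Chapter 4]{C03}).

For each $\om\ge0$, the elliptic equation
\[
 -\Delta\phi+\om\phi+|\phi|^{p-1}\phi-|\phi|^{q-1}\phi=0,\quad x\in\R^d,
\]
has a unique positive, radial, decreasing ground state $\phi_\om$ (see \cite[Proposition~1.1]{FH21}), and $e^{i\om t}\phi_\om$ solves \eqref{eq:nls}. Our subject is the stationary solution $\phi_0$, which decays only algebraically. Put
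\[
 p^*=\frac{d}{(d-2)_+},\qquad \alpha=\max\Bigl\{\frac2{p-1},\,d-2\Bigr\}.
\]
By a result of V\'eron \cite{V81} (see also \cite[Proposition 1.2]{FH21}),
\begin{equation}\label{eq:decay}
 \phi_0(r)\sim
 \begin{cases}
 r^{-\alpha}&\text{if }p\ne p^*,\\
 r^{-\alpha}(\log r)^{-(d-2)/2}&\text{if }p=p^*
 \end{cases}
 \qquad(r\to\infty),
\end{equation}
where $\sim$ means that the ratio has a positive finite limit. Thus $\phi_0\in H^1(\R^d)$ exactly when
\begin{equation}\label{eq:L2}
 d\le3\text{ and }p<1+4/d,\quad\text{or}\quad d=4\text{ and }p\le2,\quad\text{or}\quad d\ge5.
\end{equation}
For $Y=H^1$ or $Y=L^{q+1}$ we write
\[
 \dist_Y(u)=\inf_{(\theta,y)\in\R\times\R^d}\|u-e^{i\theta}\phi_0(\cdot-y)\|_Y .
\]

\begin{definition}\label{def:stab}
Assume \eqref{eq:L2}. We call $\phi_0$ \emph{stable} if for each $\ve>0$ all solutions of \eqref{eq:nls} that start sufficiently close to $\phi_0$ in $H^1(\R^d)$ are global and satisfy $\sup_{t\in\R}\dist_{H^1}(u(t))<\ve$. If this fails, we call $\phi_0$ \emph{unstable}.
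\end{definition}

At positive frequencies, the theory of Grillakis, Shatah, and Strauss \cite{GSS87} decides stability by the slope of $M(\om)=\frac12\|\phi_\om\|_{L^2}^2$: a positive slope gives stability and a negative slope gives instability. That theory needs a spectral gap, which is absent at $\om=0$. What is known about $\phi_0$ is due to Fukaya and Hayashi. In \cite{FH21} they proved instability by blowup for $q\ge1+4/d$. For $q<1+4/d$, where all solutions are global, they proved instability if the energy has a negative second derivative at $\phi_0$ along the $L^2$-invariant scaling.

In one dimension the limit $M'(0)=\lim_{\om\downarrow0}M'(\om)$ exists and has the sign of $7-2p-q$ (see \cite{H21,KLT22}), and it was shown in \cite{FH23} that $\phi_0$ is unstable if $2p+q>7$. The proof uses the function $\eta_0=\lim_{\om\downarrow0}\pt_\om\phi_\om$, for which $M'(0)=\int\eta_0\phi_0\,dx$. The recent paper \cite{FH26} constructs $\eta_0$ for $d\ge2$ and proves that
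\begin{equation}\label{eq:slope}
 \int_{\R^d}\eta_0\phi_0\,dx\in[-\infty,0)\implies\phi_0\text{ is unstable}.
\end{equation}
The integral, which we call the \emph{slope}, equals $-\infty$ if $\la x\ra\phi_0\notin L^2(\R^d)$, where $\la x\ra=(1+|x|^2)^{1/2}$. If $\la x\ra\phi_0\in L^2(\R^d)$, then by \cite[Theorem 1.2]{FH23} and \cite[Theorem 1.1]{FH26} the function $\eta_0$ is radial and $C^2$, and
\begin{equation}\label{eq:eta}
 L_0\eta_0=-\phi_0,\quad|\eta_0|\le C\la x\ra^2\phi_0,\quad\text{where }L_0=-\Delta+p\phi_0^{p-1}-q\phi_0^{q-1}.
\end{equation}

The case of nonnegative slope has been open, with two opposite predictions. It is conjectured in \cite{FH23,FH26} that \eqref{eq:slope} is sharp, and in \cite{KLT22} that $\phi_0$ has the same stability as the standing waves of small positive frequency. On the other hand, Micallef, Afanasjev, Kivshar, and Love \cite{MAKL96} had argued on physical and numerical grounds, in one dimension, that algebraic solitons should always be unstable because of their interaction with linear waves. Related results for integrable equations can be found in \cite{PG97,KPR06}. Algebraic decay by itself does not force instability, as the recent stability theorem \cite{SWY26} for the derivative nonlinear Schr\"odinger equation shows.

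Our main result settles the question for \eqref{eq:nls}.

\begin{theorem}\label{thm:main}
Let $d\ge1$ and $1<p<q<1+4/(d-2)_+$, and assume \eqref{eq:L2}. Then the stationary solution $\phi_0$ of \eqref{eq:nls} is unstable.
\end{theorem}

Condition \eqref{eq:L2} only says that Definition \ref{def:stab} makes sense. If it fails, then $q>1+4/d$, and $\phi_0$ is unstable by blowup in the topology of $\dot H^1\cap L^{p+1}$ by \cite[Theorem 1.8]{FH21}. When $d=1$ and $2p+q<7$, the standing waves with small $\om>0$ are stable, and $\phi_\om\to\phi_0$ in $H^1$ by \cite[Theorem 1.6]{FH21}. Theorem \ref{thm:main} therefore disproves the first prediction above and confirms the second.

We obtain Theorem \ref{thm:main} from a statement about a whole set of initial data. Let
\[
 K(u)=\|\nabla u\|_{L^2}^2+\|u\|_{L^{p+1}}^{p+1}-\|u\|_{L^{q+1}}^{q+1}
\]
be the Nehari functional, and consider the potential well
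\[
 \cW=\{u\in\Hr(\R^d):E(u)<E(\phi_0),\ K(u)>0\}.
\]
Here radial means even if $d=1$. The set $\cW$ contains $\lambda\phi_0$ for all $0<\lambda<1$. For $s>0$ we put $\ell(s)=1$ if $p\ne p^*$, and $\ell(s)=(\log(2+1/s))^{d-2}$ if $p=p^*$.

\begin{theorem}\label{thm:well}
Under the assumptions of Theorem \ref{thm:main}, there are $\ve_0,C>0$ with the following property. Let $u_0\in\cW$ and $\delta=E(\phi_0)-E(u_0)$. Then the solution $u$ of \eqref{eq:nls} with $u(0)=u_0$ is global, and if $\dist_{L^{q+1}}(u(t))\le\ve_0$ for all $t\in[t_1,t_2]$, then
\[
 t_2-t_1\le C\|u_0\|_{L^2}\,\delta^{-(2\alpha-d+3)/4}\,\ell(\delta).
\]
\end{theorem}

Although the slope has no influence on whether $\phi_0$ is unstable, it enters the question of how fast the instability develops. Let $u_\lambda$ be the solution with $u_\lambda(0)=\lambda\phi_0$, and set
\[
 T_\ve(\lambda)=\inf\{t>0:\dist_{H^1}(u_\lambda(t))\ge\ve\},\qquad
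 \tau(a)=a^{-(\alpha-d/2)}\ell(a).
\]

\begin{theorem}\label{thm:time}
In addition to the assumptions of Theorem \ref{thm:main}, let $\la x\ra\phi_0\in L^2(\R^d)$. For every sufficiently small $\ve>0$ there are $\lambda_0\in(0,1)$ and $C>0$ such that the following hold for $\lambda_0<\lambda<1$.
\begin{enumerate}
\item $T_\ve(\lambda)\le C\tau(1-\lambda)$.
\item If $\int\eta_0\phi_0\,dx>0$, then $T_\ve(\lambda)\ge C^{-1}\tau(1-\lambda)$.
\end{enumerate}
In particular, if $d=1$ and $2p+q<7$, then $T_\ve(\lambda)$ is of exact order $(1-\lambda)^{-\frac{5-p}{2(p-1)}}$ as $\lambda\uparrow1$.
\end{theorem}

The function $\eta_0$ is needed only in Theorem \ref{thm:time}\,(2), and there only through \eqref{eq:eta}. We do not treat nonradial data in Theorem \ref{thm:well}, and we do not describe the solutions after they have left the neighborhood of $\phi_0$.

Let us explain the idea. The proofs of \eqref{eq:slope} in \cite{FH23,FH26} construct a radial function $\psi$ with $(\psi,\phi_0)_{L^2}=0$ and $\la L_0\psi,\psi\ra<0$. No such $\psi$ exists when the slope is positive (see Remark \ref{rem:nodir}). The orthogonality condition comes from the conservation of mass, but at zero frequency mass can be sent to infinity at an arbitrarily small cost in energy. We detect this outflow by the virial functional
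\[
 I(u)=\im\int_{\R^d}X(r)\,\overline u\,\pt_ru\,dx,\qquad
 X(r)=\frac{\text{const.}}{r^{d-1}\phi_0(r)^2}\quad\text{for large }r=|x|.
\]
This $X$ is the velocity field that transports the density $\phi_0^2$ with constant flux. It takes mass out of the core of $\phi_0$ and leaves the tail unchanged. As a result, the part of $\frac d{dt}I(u)$ that is linear in $|u|-\phi_0$ is supported in the core, where it is positive for $u\in\cW$ and dominates the quadratic terms. In the tail the weight is very large, but the nonlinear terms have a good sign because the lower power is defocusing. To make $I$ bounded, we let $X$ saturate slowly beyond a radius $R$. A Hardy inequality shows that this costs only $O(R^{-2})$.

The paper is arranged as follows. Section \ref{sec:2} contains the properties of $\phi_0$ and $L_0$ that we need, and Section \ref{sec:3} the estimates in the potential well. In Section \ref{sec:4} we construct the weight and prove the virial inequality. Theorems \ref{thm:main} and \ref{thm:well} are proved in Section \ref{sec:5}, and Theorem \ref{thm:time} in Section \ref{sec:6}.

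\section{Decay and nondegeneracy of $\phi_0$}\label{sec:2}

From now on the assumptions of Theorem \ref{thm:main} are in force, and we write $\phi=\phi_0$, $L=L_0$, and $\|\cdot\|_s=\|\cdot\|_{L^s}$. Radial functions are identified with their profiles, and $D=r\pt_r$. Integrals without further specification are taken over $\R^d$. The constants implicit in $\lesssim$ and $\approx$ depend only on $d$, $p$, $q$. We fix a smooth radial $\chi$ with $0\le\chi\le1$, $\chi=1$ for $|x|\le1$, and $\chi=0$ for $|x|\ge2$, and put $\chi_R=\chi(\cdot/R)$.

The function $\phi$ is smooth, and by \cite[Theorem 2.1]{FH21} it satisfies $K(\phi)=0$ and
\begin{equation}\label{eq:nehari}
 E(\phi)=\min\{E(u):u\in H^1(\R^d)\setminus\{0\},\ K(u)=0\}.
\end{equation}
For $s\ge0$ let
\[
 f(s)=s^{\frac{p-1}2}-s^{\frac{q-1}2},\qquad
 \Pi(s)=\frac{p-1}{p+1}s^{\frac{p+1}2}-\frac{q-1}{q+1}s^{\frac{q+1}2}.
\]
Then $\Pi'(s)=sf'(s)$, $\Delta\phi=f(\phi^2)\phi$, and $L=-\Delta+f(\phi^2)+2\Pi'(\phi^2)$. Since $p<q$, the function $\Pi$ is convex on some interval $[0,s_*]$ with $s_*>0$. From $\phi\in L^2$ and \eqref{eq:decay} we get $2\alpha\ge d$, that is,
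\[
 \gamma_*:=2\alpha-d+1\ge1.
\]

\begin{lemma}\label{lem:decay}
Let $b=-D\phi/\phi$. As $r\to\infty$,
\[
 b\to\alpha,\qquad Db\to0,\qquad D^2b\to0,\qquad r^2\Pi'(\phi^2)\to\alpha+2-d.
\]
Moreover, $r|\phi'|+r^2|\phi''|\lesssim\phi$ for $r\ge1$, and $x\cdot\nabla\phi\in H^1(\R^d)$.
\end{lemma}

\begin{proof}
By \eqref{eq:decay}, $r^2\phi^{p-1}$ has a finite limit $W$, and $r^2\phi^{q-1}\to0$. If $p<p^*$, then $(p-1)\alpha=2$. If $p\ge p^*$, then $W=0$ and $\alpha=d-2$. The equation for $\phi$ gives
\begin{equation}\label{eq:riccati}
 Db=b^2-(d-2)b-r^2f(\phi^2)=P(b)+o(1),
\end{equation}
where $P(z)=z^2-(d-2)z-W$. If $P(z)\ne0$, then for large $r$ the function $b$ can cross the level $z$ in one direction only. Hence $b$ has a limit in $[0,\infty]$. This limit is $\alpha$, because \eqref{eq:decay} yields
\[
 \frac1{\log r}\int_1^rb(s)\,\frac{ds}s=\frac{\log\phi(1)-\log\phi(r)}{\log r}\to\alpha.
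\]
Now $Db\to P(\alpha)$, and $P(\alpha)=0$ since $b$ is bounded. Thus $W=\alpha(\alpha+2-d)$, and in both cases $r^2\Pi'(\phi^2)\to(p-1)W/2=\alpha+2-d$. For $s\in\{p,q\}$ we have $D(r^2\phi^{s-1})=(2-(s-1)b)r^2\phi^{s-1}\to0$, so differentiating \eqref{eq:riccati} gives $D^2b\to0$. The last assertions follow from the boundedness of $b$ and $Db$ and from $\phi\in L^2$.
\end{proof}

Let $\cH$ be the closure of $\Hr(\R^d;\R)$ in the Hilbert space of all $w\in H^1_{\rm loc}(\R^d)$ for which
\[
 \|w\|_\cH^2=\int\bigl(|\nabla w|^2+\phi^{p-1}w^2\bigr)\,dx
\]
is finite. This norm controls the $H^1$-norm on each ball. Since $\phi^{q-p}\to0$ at infinity, Rellich's theorem shows that $\cH$ embeds compactly into $L^2(\phi^{q-1}dx)$. The bilinear form of $L$,
\[
 Q(w_1,w_2)=\int\bigl(\nabla w_1\cdot\nabla w_2+(p\phi^{p-1}-q\phi^{q-1})w_1w_2\bigr)\,dx,
\]
is bounded on $\cH$. For real $w\in\Hr$ we have $\la K'(\phi),w\ra=Q(\phi,w)$, and $K(\phi)=0$ gives
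\[
 Q(\phi,\phi)=-(p-1)\|\nabla\phi\|_2^2-(q-p)\|\phi\|_{q+1}^{q+1}<0.
\]
Radial nondegeneracy of $\phi$ in $\dot H^1\cap L^{p+1}$ is proved in \cite{FH26}. We need it in $\cH$, and include a proof by the classical oscillation argument (cf.\ \cite{K89,CGNT07}).

\begin{lemma}\label{lem:nondeg}
Let $\zeta\in\cH$ satisfy $Q(\zeta,\zeta)<0$. Then $Q(w,w)>0$ for every $w\in\cH\setminus\{0\}$ with $Q(\zeta,w)=0$.
\end{lemma}

\begin{proof}
We begin with $\zeta=\phi$. Let $\cH_0=\{w\in\cH:Q(\phi,w)=0\}$, so that $\cH=\cH_0\oplus\R\phi$. For $w\in\cH_0\cap H^1$, the implicit function theorem gives $\lambda(s)=1+o(s)$ with $K(\lambda(s)(\phi+sw))=0$ for small $s$. By \eqref{eq:nehari},
\[
 E(\phi)\le E(\lambda(s)(\phi+sw))=E(\phi)+\frac{s^2}2Q(w,w)+o(s^2).
\]
By density, $Q$ is nonnegative on $\cH_0$.

Suppose that $w\in\cH_0\setminus\{0\}$ and $Q(w,w)=0$. By the Cauchy--Schwarz inequality $Q(w,\cdot)$ vanishes on $\cH_0$, and hence on $\cH$. Thus $w$ is a smooth radial solution of $Lw=0$. By uniqueness for the radial ODE, it cannot vanish on an interval. We claim that $w$ has at most one zero in $(0,\infty)$. If $0<s_1<s_2$ are zeros, let $w_1$ and $w_2$ be the restrictions of $w$ to $\{|x|<s_1\}$ and $\{s_1<|x|<s_2\}$, extended by zero. They belong to $\cH$, and $Q$ vanishes on their span. Some nonzero $\tilde w$ in this span lies in $\cH_0$. Then $L\tilde w=0$ by the same reasoning, which is impossible because $\tilde w=0$ for $r>s_2$. This proves the claim.

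The functions $\phi$ and $x\cdot\nabla\phi$ belong to $\cH$, and
\[
 L\phi=(p-1)\phi^p-(q-1)\phi^q,\qquad L(x\cdot\nabla\phi)=-2(\phi^p-\phi^q).
\]
Pairing with $\phi^p$ or $\phi^q$ is a bounded functional on $\cH$, since $\phi\in L^{p+1}\cap L^\infty$. Hence $Q(w,\cdot)=0$ implies $\int\phi^pw\,dx=\int\phi^qw\,dx=0$. So $w$ changes sign, at exactly one radius $s_0$. But then $(\phi^{q-p}-\phi(s_0)^{q-p})\phi^pw$ is a nonzero function of one sign with integral zero. This contradiction shows that $Q$ is positive definite on $\cH_0$.

For general $\zeta$, suppose that $w\ne0$, $Q(\zeta,w)=0$, and $Q(w,w)\le0$. Then $Q\le0$ on the two-dimensional span of $\zeta$ and $w$. This span meets $\cH_0$ nontrivially, which is again a contradiction.
\end{proof}

\section{Variational lemmas}\label{sec:3}

For $u\in\Hr(\R^d)$ we always write
\[
 v=|u|-\phi,\qquad\sigma=|\pt_ru|^2-(\pt_r|u|)^2.
\]
Then $v\in\Hr(\R^d;\R)$, $\sigma\ge0$, and
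\begin{equation}\label{eq:current}
 |\im(\overline u\,\pt_ru)|=|u|\sqrt\sigma\quad\text{a.e.}
\end{equation}
The first lemma is the usual potential well argument (cf.\ \cite{PS75}).

\begin{lemma}\label{lem:well}
Every $u\in\cW$ satisfies $E(u)>0$, $\|\nabla u\|_2\lesssim1$, and $Q(\phi,v)>0$. Solutions of \eqref{eq:nls} with initial data in $\cW$ are global and remain in $\cW$. Moreover, $\lambda\phi\in\cW$ for $0<\lambda<1$.
\end{lemma}

\begin{proof}
Consider the convex functional
\[
 J(u)=(p+1)E(u)-K(u)=\frac{p-1}2\|\nabla u\|_2^2+\frac{q-p}{q+1}\|u\|_{q+1}^{q+1}.
\]
For $u\in\cW$ we have $0\le J(|u|)\le J(u)<(p+1)E(u)<J(\phi)$, which gives the first two bounds. Convexity gives $\la J'(\phi),v\ra<0$, and since $J'(\phi)=-K'(\phi)$, this means that $Q(\phi,v)>0$.

A solution starting in $\cW$ remains radial and nonzero, and its energy stays below $E(\phi)$. By \eqref{eq:nehari}, $K(u(t))$ never vanishes. So the solution remains in $\cW$, is bounded in $H^1$, and is global. Finally, $K(\phi)=0$ implies $K(\lambda\phi)>0$ for $0<\lambda<1$, and $\lambda\frac d{d\lambda}E(\lambda\phi)=K(\lambda\phi)$.
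\end{proof}

For $s\in\{p,q\}$ let
\[
 G_s=\frac{(\phi+v)^{s+1}-\phi^{s+1}}{s+1}-\phi^sv .
\]
Recall that $v\ge-\phi$. By homogeneity and Taylor's formula, we have
\begin{equation}\label{eq:G}
 G_s\approx\phi^{s-1}v^2+|v|^{s+1},\qquad
 G_s\le\Bigl(\frac s2+\ve\Bigr)\phi^{s-1}v^2+C_\ve|v|^{s+1}
\end{equation}
for every $\ve>0$. We measure the deviation of $u\in\cW$ from $\phi$ by the positive number $N(u)$ defined by
\begin{equation}\label{eq:N}
 N(u)^2=E(\phi)-E(u)+\frac12\int\sigma\,dx+\frac12\|\nabla v\|_2^2+\int G_p\,dx.
\end{equation}
Expanding $E(u)=\frac12\int\sigma\,dx+E(\phi+v)$ and using $E'(\phi)=0$, we find that
\begin{equation}\label{eq:N2}
 N(u)^2=\int G_q\,dx\lesssim\|v\|_{q+1}^2+\|v\|_{q+1}^{q+1}.
\end{equation}
In particular, $N$ is continuous along solutions. From \eqref{eq:G} and \eqref{eq:N} we obtain
\begin{equation}\label{eq:Ncontrol}
 E(\phi)-E(u)\le N(u)^2,\qquad
 \|v\|_\cH^2+\|v\|_{p+1}^{p+1}+\int\sigma\,dx\lesssim N(u)^2.
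\end{equation}
The Gagliardo--Nirenberg inequality $\|v\|_{q+1}\lesssim\|v\|_{p+1}^{1-\theta}\|\nabla v\|_2^\theta$, $\theta\in(0,1)$, then gives
\begin{equation}\label{eq:GN}
 \|v\|_{q+1}\lesssim N(u)^{2/(p+1)}\quad\text{if }N(u)\le1.
\end{equation}

The next proposition says that in $\cW$ a single linear functional of $v$ controls the whole deviation.

\begin{proposition}\label{prop:cone}
Let $\zeta\in\cH$ satisfy $Q(\zeta,\zeta)<0$. Then there are $\nu,c>0$ such that $|Q(\zeta,v)|\ge cN(u)$ for all $u\in\cW$ with $N(u)\le\nu$.
\end{proposition}

\begin{proof}
Otherwise there are $u_j\in\cW$ with $N_j:=N(u_j)\to0$ and $Q(\zeta,w_j)\to0$, where $w_j=(|u_j|-\phi)/N_j$. By \eqref{eq:Ncontrol} we may assume that $w_j\to w$ weakly in $\cH$, strongly in $L^2(\phi^{q-1}dx)$, and almost everywhere. Then $Q(\zeta,w)=0$. By \eqref{eq:G}, \eqref{eq:N2}, and \eqref{eq:GN},
\[
 1\le\Bigl(\frac q2+\ve\Bigr)\int\phi^{q-1}w_j^2\,dx+C_\ve N_j^{2(q-p)/(p+1)}.
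\]
Letting $j\to\infty$ and then $\ve\to0$, we get $1\le\frac q2\int\phi^{q-1}w^2\,dx$. On the other hand, \eqref{eq:N}, weak lower semicontinuity, and Fatou's lemma give
\[
 1\ge\frac12\|\nabla w\|_2^2+\frac p2\int\phi^{p-1}w^2\,dx.
\]
Therefore $w\ne0$ and $Q(w,w)\le0$, contrary to Lemma \ref{lem:nondeg}.
\end{proof}

We finally compare $N$ with the distance to the orbit of $\phi$. The reflection argument in (1) is the one used in \cite[Section 5]{FH23}.

\begin{lemma}\label{lem:dist}
Let $(u_j)$ be a sequence in $\cW$.
\begin{enumerate}
\item If $\dist_{L^{q+1}}(u_j)\to0$, then $N(u_j)\to0$.
\item If $N(u_j)\to0$ and $\|u_j\|_2\le\|\phi\|_2$, then $\dist_{H^1}(u_j)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) There are $y_j\in\R^d$ with $|u_j|-\phi(\cdot-y_j)\to0$ in $L^{q+1}$. As $|u_j|$ and $\phi$ are even, the same holds with $-y_j$ in place of $y_j$. Hence $\|\phi(\cdot-2y_j)-\phi\|_{q+1}\to0$. The continuous function $y\mapsto\|\phi(\cdot-y)-\phi\|_{q+1}$ vanishes only at $y=0$ and has a positive limit at infinity, so $y_j\to0$. Thus $|u_j|\to\phi$ in $L^{q+1}$, and we conclude by \eqref{eq:N2}.

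(2) By \eqref{eq:Ncontrol} and \eqref{eq:GN}, $|u_j|\to\phi$ in $L^{q+1}$ and $\|\nabla u_j\|_2\to\|\nabla\phi\|_2$. Let $U$ be the weak $H^1$-limit of a subsequence. Then $|U|=\phi$ and $\|\nabla U\|_2\le\|\nabla\phi\|_2$. Since $|\nabla U|^2=|\nabla\phi|^2+\phi^2|\nabla(U/\phi)|^2$, we have $U=e^{i\theta}\phi$ for some $\theta\in\R$. The convergence is strong because $\limsup\|u_j\|_{H^1}\le\|U\|_{H^1}$.
\end{proof}

\section{Construction of the virial weight}\label{sec:4}

\subsection{The virial identity around $\phi_0$}

Let $X(r)\frac xr$ be a smooth vector field on $\R^d$ that is bounded together with its derivatives up to order three, and let
\[
 Z=X'+\frac{d-1}rX
\]
be its divergence. For $u\in\Hr(\R^d)$ we set
\begin{align*}
 I(u)&=\im\int X\,\overline u\,\pt_ru\,dx,\\
 V(u)&=\int\Bigl(2X'|\pt_ru|^2+\frac12Z'\pt_r(|u|^2)+Z\,\Pi(|u|^2)\Bigr)dx.
\end{align*}
Every radial $H^1$-solution of \eqref{eq:nls} satisfies the localized virial identity
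\begin{equation}\label{eq:virial}
 \frac d{dt}I(u(t))=V(u(t))
\end{equation}
(cf.\ \cite{OT91}). For $H^2$-solutions this follows by integration by parts, and it extends to $H^1$-solutions by $H^2$-regularity and continuous dependence \cite[Chapters 4 and 5]{C03}. In particular, $V(\phi)=0$.

\begin{lemma}\label{lem:expand}
Let
\begin{align*}
 h&=X\phi'+\frac12Z\phi=\frac1{2r^{d-1}\phi}\bigl(r^{d-1}\phi^2X\bigr)',\\
 B(v)&=2X'(v')^2+Z'vv'+Z\,\Pi'(\phi^2)v^2,\\
 \cR(u)&=\Pi(|u|^2)-\Pi(\phi^2)-\Pi'(\phi^2)(|u|^2-\phi^2).
\end{align*}
Then
\begin{equation}\label{eq:Lh}
 Lh=-2\Div(X'\nabla\phi)-\frac12\phi\Delta Z+Z\,\Pi'(\phi^2)\phi,
\end{equation}
and for all $u\in\Hr(\R^d)$,
\begin{equation}\label{eq:expand}
 V(u)=\int\bigl(2vLh+B(v)+2X'\sigma+Z\,\cR(u)\bigr)\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Put $\Lambda=X\pt_r+\frac12Z$, so that $h=\Lambda\phi$. The Leibniz rule and the equation for $\phi$ give
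\[
 \Delta h=\Lambda\Delta\phi+2\Div(X'\nabla\phi)+\frac12\phi\Delta Z,\qquad
 \Lambda\Delta\phi=f(\phi^2)h+2\Pi'(\phi^2)X\phi'.
\]
Since $L=-\Delta+f(\phi^2)+2\Pi'(\phi^2)$, we obtain \eqref{eq:Lh}. Next we insert
\begin{gather*}
 |\pt_ru|^2=\sigma+(\phi'+v')^2,\qquad|u|^2=(\phi+v)^2,\\
 \Pi(|u|^2)=\Pi(\phi^2)+\Pi'(\phi^2)(2\phi v+v^2)+\cR(u)
\end{gather*}
into $V(u)$. The terms involving only $\phi$ add up to $V(\phi)=0$, and the terms quadratic in $v$ form $B(v)$. The terms linear in $v$ are
\[
 \int\bigl(4X'\phi'v'+Z'(\phi v)'+2Z\,\Pi'(\phi^2)\phi v\bigr)\,dx,
\]
which equals $2\int vLh\,dx$ by integration by parts and \eqref{eq:Lh}.
\end{proof}

\subsection{Choice of the weight}

By Lemma \ref{lem:well} and Proposition \ref{prop:cone} with $\zeta=\phi$, there are $\nu_1\in(0,1]$ and $c_1>0$ such that $Q(\phi,v)\ge c_1N(u)$ whenever $u\in\cW$ and $N(u)\le\nu_1$. Since $\chi_R\phi\to\phi$ in $\cH$ as $R\to\infty$, and $\|v\|_\cH\lesssim N(u)$, we can fix $r_0\ge1$ such that $h_0=\chi_{r_0}\phi$ satisfies
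\begin{equation}\label{eq:h0}
 2Q(h_0,v)\ge c_1N(u)\quad\text{for }u\in\cW\text{ with }N(u)\le\nu_1.
\end{equation}
Define
\[
 X_0(r)=\frac2{r^{d-1}\phi(r)^2}\int_0^r\chi_{r_0}(s)\phi(s)^2s^{d-1}\,ds.
\]
The vector field $X_0(r)\frac xr=2x\,\phi(x)^{-2}\int_0^1(\chi_{r_0}\phi^2)(tx)\,t^{d-1}dt$ is smooth on $\R^d$, and for $X=X_0$ the function $h$ of Lemma \ref{lem:expand} is $h_0$. For $r\ge2r_0$ we have $X_0=Y_*\Theta$ with a constant $Y_*>0$, where
\[
 \Theta(r)=\frac1{r^{d-1}\phi(r)^2}.
\]
By \eqref{eq:decay} and Lemma \ref{lem:decay},
\begin{equation}\label{eq:Theta}
 \Theta(r)\approx r^{\gamma_*}\ell(1/r)\quad(r\ge1),\qquad
 \beta:=\frac{D\Theta}\Theta=2b-d+1\to\gamma_*\quad(r\to\infty).
\end{equation}

We now truncate $X_0$ by slowly switching off its growth exponent $\beta$. Fix a smooth, positive, nonincreasing function $\vartheta$ on $\R$ with $\vartheta(s)=1$ for $s\le0$ and $\vartheta(s)=e^{-s}$ for $s\ge1$. Then $|\vartheta'|+|\vartheta''|\lesssim\vartheta$. Let $\kappa\in(0,1/4]$ be a small number, to be fixed in the proof of Lemma \ref{lem:hardy}. By Lemma \ref{lem:decay} there is $r_1>2r_0$ such that for $r\ge r_1$,
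\begin{equation}\label{eq:r1}
 |\beta-\gamma_*|+|D\beta|+|D^2\beta|+\bigl|r^2\Pi'(\phi^2)-(\alpha+2-d)\bigr|\le\kappa,\qquad
 \phi\le\frac{\sqrt{s_*}}2.
\end{equation}
For $R\ge r_1$ we define the weight $X=X_R$ by $X=X_0$ on $[0,r_1]$ and
\[
 X(r)=X_0(r_1)\exp\Bigl(\int_{r_1}^r\gamma(s)\,\frac{ds}s\Bigr),\quad
 \gamma(r)=\beta(r)\,\vartheta\Bigl(\kappa\log\frac rR\Bigr)\qquad(r\ge r_1).
\]
Then $X$ is smooth and agrees with $X_0$ on $[0,R]$. With $k=\gamma+d-1$, we have for $r\ge r_1$
\begin{equation}\label{eq:gamma}
 X'=\frac{\gamma X}r>0,\quad Z=\frac{kX}r>0,\quad
 \gamma\le\beta\le\gamma_*+\kappa,\quad|D\gamma|+|D^2\gamma|\le C\kappa\gamma,
\end{equation}
where $C$ is independent of $\kappa$ and $R$. Here we used $\beta\ge3/4$.

\begin{lemma}\label{lem:hardy}
If $\kappa$ is small enough, there are $c_2,C>0$ such that for all $R\ge r_1$ and $v\in\Hr(\R^d;\R)$,
\[
 \int_{|x|>r_1}B(v)\,dx\ge c_2\int_{|x|>r_1}\frac{kX}{r^3}v^2\,dx-Cv(r_1)^2.
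\]
\end{lemma}

\begin{proof}
Let $A=Xr^{d-3}$, so that $DA=(k-2)A$. By \eqref{eq:gamma},
\[
 r^dB(v)=A\Bigl(2\gamma(Dv)^2+\bigl(D\gamma+(\gamma-1)k\bigr)vDv+kr^2\Pi'(\phi^2)v^2\Bigr).
\]
Define $\mu$ by $2\mu=D\gamma+(\gamma-1)k-2\gamma(k-2)$. Completing the square, we obtain
\begin{equation}\label{eq:square}
 r^dB(v)=2\gamma A\Bigl(Dv+\frac{k-2}2v\Bigr)^2+D(A\mu v^2)+Amv^2,
\end{equation}
where
\begin{align*}
 2m&=2kr^2\Pi'(\phi^2)-\gamma(k-2)^2-2D\mu-2(k-2)\mu\\
 &=2kr^2\Pi'(\phi^2)+(k-2)(k-2\gamma)-D^2\gamma+(\gamma-1)D\gamma.
\end{align*}
From $2(\alpha+2-d)=\gamma_*+3-d$ and $k=\gamma+d-1$ we get
\[
 2k(\alpha+2-d)+(k-2)(k-2\gamma)=k(\gamma_*-\gamma)+4\gamma.
\]
Put $c_*=1/(\gamma_*+d)$. Then $c_*k\le1$, and hence
\[
 k(\gamma_*-\gamma)+4\gamma\ge k\bigl(\gamma_*-(1-c_*)\gamma\bigr)\ge k(c_*\gamma_*-\kappa)\ge k(c_*-\kappa).
\]
Together with \eqref{eq:r1}, \eqref{eq:gamma}, and $\gamma\le k$, this gives $2m\ge(c_*-C\kappa)k$ with $C$ independent of $\kappa$ and $R$. We fix $\kappa$ so small that $m\ge c_*k/4$.

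Since $\vartheta$ is integrable on $(0,\infty)$, the function $X$ is bounded. Also $\mu$ is bounded uniformly in $R$. As $v\in L^2(\R^d)$, it follows that $A\mu v^2\to0$ along some sequence $r\to\infty$. Integrating \eqref{eq:square} over $(r_1,\infty)$ with respect to $dr/r$, we obtain the assertion with $c_2=c_*/4$.
\end{proof}

From now on $\kappa$ and $r_1$ are fixed, and all constants are independent of $R$. Since $\int_R^\infty\gamma\,\frac{dr}r\lesssim1$ and $\gamma\le\beta$, we have
\begin{equation}\label{eq:Xbound}
 \|X_R\|_\infty\lesssim\Theta(R),\qquad X_R(r)\le Y_*\Theta(r)\quad\text{for }r\ge r_1.
\end{equation}
By \eqref{eq:gamma}, for $r\ge r_1$ we also have
\[
 |X'|+r|X''|+|Z|+r|Z'|+r^2|Z''|\lesssim\frac{kX}r
\]
and $|X'''|\lesssim X/r^3$. Thus \eqref{eq:virial} applies to $X_R$, and we denote the corresponding functionals by $I_R$ and $V_R$. Moreover, \eqref{eq:Lh} and Lemma \ref{lem:decay} give
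\begin{equation}\label{eq:Lhbound}
 |Lh|\lesssim\frac{kX\phi}{r^3}\quad\text{for }r\ge r_1.
\end{equation}

\subsection{The virial inequality}

We set
\[
 \cD_R(u)=\frac{\Theta(R)}R\int_{R<|x|<2R}\Bigl(\sigma+\frac{v^2}{R^2}\Bigr)dx.
\]
This nonnegative term will be used only in the proof of Theorem \ref{thm:time}\,(2).

\begin{proposition}\label{prop:virial}
There are $\nu_0\in(0,1]$ and $c_0,C_0>0$ such that
\[
 V_R(u)\ge c_0N(u)+c_0\cD_R(u)-C_0R^{-2}
\]
for all $R\ge r_1$ and all $u\in\cW$ with $N(u)\le\nu_0$.
\end{proposition}

\begin{proof}
Let $N=N(u)\le\nu_1$. We estimate the terms of \eqref{eq:expand}.

\emph{The core.} On $\{|x|\le r_1\}$ the weight is $X_0$, and $\phi$ is bounded from below. Hence $|\cR(u)|\lesssim v^2+|v|^{q+1}$ there. By \eqref{eq:Ncontrol} and the Sobolev and trace inequalities on this ball,
\begin{equation}\label{eq:core}
 v(r_1)^2+\int_{|x|\le r_1}\bigl(|B(v)|+|X'|\sigma+|Z\,\cR(u)|\bigr)\,dx\lesssim N^2.
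\end{equation}

\emph{The nonlinear term in the tail.} For $r\ge1$, the one-dimensional Sobolev inequality on $[r,r+1]$ and \eqref{eq:GN} give
\[
 |v(r)|\lesssim\|\nabla v\|_2+\|v\|_{q+1}\lesssim N^{2/(p+1)}.
\]
If $\nu_0$ is small, then by \eqref{eq:r1} both $|u|^2$ and $\phi^2$ lie in $[0,s_*]$ for $r\ge r_1$. Since $\Pi$ is convex on this interval, $Z\,\cR(u)\ge0$ for $r\ge r_1$.

\emph{The linear term.} We have $h=h_0$ for $r\le R$, and $h_0$ is supported in $\{|x|<r_1\}$. Hence, by \eqref{eq:h0},
\[
 2\int_{|x|<R}vLh\,dx=2Q(h_0,v)\ge c_1N.
\]
By \eqref{eq:Lhbound} and Young's inequality,
\[
 2\int_{|x|>R}|vLh|\,dx\le\frac{c_2}2\int_{|x|>R}\frac{kX}{r^3}v^2\,dx+C\int_R^\infty\frac{r^{d-1}\phi^2X}{r^3}\,dr.
\]
The last integral is at most $Y_*R^{-2}$ by \eqref{eq:Xbound}.

Combining these estimates with Lemma \ref{lem:hardy} and \eqref{eq:gamma}, we arrive at
\[
 V_R(u)\ge c_1N-CN^2-CR^{-2}+\int_{|x|>R}\Bigl(\frac{2\gamma X}r\sigma+\frac{c_2}2\frac{kX}{r^3}v^2\Bigr)dx.
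\]
For $R<r<2R$ we have $k\ge\gamma\ge\frac34\vartheta(1)$ and $X\ge Y_*\Theta(R)$, so the last integral is bounded from below by a multiple of $\cD_R(u)$. It remains to take $\nu_0$ so small that $C\nu_0\le c_1/2$.
\end{proof}

\section{Proof of instability}\label{sec:5}

\begin{proof}[Proof of Theorem \ref{thm:well}]
By Lemma \ref{lem:dist}\,(1), there is $\ve_0>0$ such that
\begin{equation}\label{eq:eps0}
 u\in\cW,\quad\dist_{L^{q+1}}(u)\le\ve_0\implies N(u)\le\nu_0.
\end{equation}
Let $u_0\in\cW$. By Lemma \ref{lem:well}, the solution is global and remains in $\cW$, and $0<\delta<E(\phi)$. By \eqref{eq:Ncontrol} and the conservation of energy, $N(u(t))\ge\delta^{1/2}$ for all $t$. We take $R=R_0\delta^{-1/4}$, where the constant $R_0$ is so large that $R_0E(\phi)^{-1/4}\ge r_1$ and $C_0R_0^{-2}\le c_0/2$. Then \eqref{eq:virial} and Proposition \ref{prop:virial} give
\[
 \frac d{dt}I_R(u(t))\ge\frac{c_0}2\delta^{1/2}\quad\text{for }t\in[t_1,t_2].
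\]
On the other hand, \eqref{eq:Xbound}, \eqref{eq:Theta}, and Lemma \ref{lem:well} show that
\[
 |I_R(u(t))|\le\|X_R\|_\infty\|u(t)\|_2\|\nabla u(t)\|_2\lesssim\|u_0\|_2\,\delta^{-\gamma_*/4}\ell(\delta).
\]
Therefore $t_2-t_1\lesssim\|u_0\|_2\,\delta^{-(\gamma_*+2)/4}\ell(\delta)$, and $\gamma_*+2=2\alpha-d+3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The functions $\lambda\phi$ with $0<\lambda<1$ belong to $\cW$ and converge to $\phi$ in $H^1$ as $\lambda\uparrow1$. By Theorem \ref{thm:well}, for each such $\lambda$ there is $t>0$ with $\dist_{L^{q+1}}(u_\lambda(t))>\ve_0$. By the Sobolev inequality, $\dist_{H^1}(u_\lambda(t))$ then exceeds a positive constant independent of $\lambda$.
\end{proof}

\begin{remark}
The sign of $K$ in the definition of $\cW$ matters. Let $d=1$ and $2p+q<7$. For small $\om>0$ we have $\frac d{d\om}E(\phi_\om)=-\om M'(\om)<0$, so $E(\phi_\om)<E(\phi_0)$, while $K(\phi_\om)=-\om\|\phi_\om\|_2^2<0$. The solutions $e^{i\om t}\phi_\om$ stay arbitrarily close to the orbit of $\phi_0$ for all time.
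\end{remark}

\section{The link between the slope and the exit time}\label{sec:6}

In this section we prove Theorem \ref{thm:time}, so we assume $\la x\ra\phi\in L^2(\R^d)$. Then $\alpha-d/2\ge1$ and $\gamma_*\ge3$. We shall use the inequality
\begin{equation}\label{eq:weighted}
 \|\la x\ra^{-1}w\|_2\lesssim\|w\|_\cH\quad\text{for }w\in\cH.
\end{equation}
If $p<p^*$, it follows from $\phi^{p-1}\gtrsim\la x\ra^{-2}$. If $p\ge p^*$, then $d\ge3$, and it follows from Hardy's inequality and density.

\subsection{Refined estimates}

We first improve the bound on $I_R$.

\begin{lemma}\label{lem:I}
There is a bounded function $e\colon[r_1,\infty)\to[0,\infty)$ with $e(R)\to0$ as $R\to\infty$, such that
\[
 |I_R(u)|\lesssim\Theta(R)N(u)\bigl(N(u)+e(R)R^{-2}\bigr)^{1/2}
\]
for all $R\ge r_1$ and all $u\in\cW$ with $\|u\|_2\le\|\phi\|_2$.
\end{lemma}

\begin{proof}
By \eqref{eq:current} and \eqref{eq:Ncontrol}, $|I_R(u)|\lesssim N(u)\|X_Ru\|_2$. The condition on the mass and \eqref{eq:weighted} give
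\[
 \int(|u|^2-\phi^2)_+\,dx\le\int(\phi^2-|u|^2)_+\,dx\le2\int\phi|v|\,dx\lesssim N(u).
\]
Hence, by \eqref{eq:Xbound},
\[
 \|X_Ru\|_2^2\lesssim\Theta(R)^2\bigl(N(u)+e(R)R^{-2}\bigr),\qquad
 e(R):=\int\Bigl(\frac{RX_R}{\Theta(R)}\Bigr)^2\phi^2\,dx.
\]
Since $\beta>2$ on $[r_1,\infty)$, the function $\Theta(r)/r$ increases to infinity there. Together with \eqref{eq:Xbound}, this shows that $RX_R/\Theta(R)\lesssim\la x\ra$, and that $RX_R/\Theta(R)\to0$ pointwise as $R\to\infty$. The properties of $e$ follow by dominated convergence.
\end{proof}

When the slope is positive, $N$ is controlled by the localized mass
\[
 \cM_R(u)=\int\chi_R(|u|^2-\phi^2)\,dx.
\]

\begin{lemma}\label{lem:mass}
Assume that $\int\eta_0\phi\,dx>0$. Then there are $R_2\ge r_1$ and $c_3,C_3>0$ such that $N(u)\le C_3|\cM_R(u)|$ whenever $u\in\cW$, $R\ge R_2$, and $R^2N(u)\le c_3$.
\end{lemma}

\begin{proof}
By \eqref{eq:eta} and $\phi^{p-1}\lesssim\la x\ra^{-2}$, we have $|\Delta\eta_0|\lesssim\phi$. Hence
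\[
 \|\chi_R\eta_0\|_\cH^2=\int\bigl(|\nabla\chi_R|^2\eta_0^2-\chi_R^2\eta_0\Delta\eta_0+\chi_R^2\phi^{p-1}\eta_0^2\bigr)\,dx\lesssim\|\la x\ra\phi\|_2^2
\]
for $R\ge1$. Passing to the weak limit, we see that $\eta_0\in\cH$. The identity $Q(\eta_0,w)=-\int\phi w\,dx$ holds for radial test functions, and by \eqref{eq:weighted} it extends to all $w\in\cH$. In particular, $Q(\eta_0,\eta_0)<0$. Proposition \ref{prop:cone} with $\zeta=\eta_0$ gives $|\int\phi v\,dx|\ge cN(u)$ if $N(u)$ is small. Now
\[
 \cM_R(u)=2\int\phi v\,dx-2\int(1-\chi_R)\phi v\,dx+\int\chi_Rv^2\,dx,
\]
so \eqref{eq:weighted} and \eqref{eq:Ncontrol} yield
\[
 |\cM_R(u)|\ge\Bigl(2c-C\|\la x\ra\phi\|_{L^2(|x|>R)}-CR^2N(u)\Bigr)N(u).
\]
The lemma follows by taking $R_2$ large and $c_3$ small.
\end{proof}

\begin{remark}\label{rem:nodir}
The proof and Lemma \ref{lem:nondeg} show that, if the slope is positive, then $\la L\psi,\psi\ra>0$ for every nonzero real $\psi\in\Hr(\R^d)$ with $(\psi,\phi)_{L^2}=0$. Thus there is no unstable direction in the sense of \cite{FH23,FH26}.
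\end{remark}

\subsection{Proof of Theorem \ref{thm:time}}

Let $a=1-\lambda>0$ be small, and write $u=u_\lambda$ and $N(t)=N(u(t))$. Then $u(t)\in\cW$ and $\|u(t)\|_2\le\|\phi\|_2$ for all $t$. From $Q(\phi,\phi)<0$, \eqref{eq:G}, and \eqref{eq:N2} we get
\[
 \delta:=E(\phi)-E(\lambda\phi)\approx a^2,\qquad N(0)\approx a,
\]
and $N(t)\ge\delta^{1/2}$ for all $t$. By \eqref{eq:Theta},
\begin{equation}\label{eq:tau}
 \tau(n)\approx n^{1/2}\Theta(n^{-1/2})\quad\text{for }0<n\le1,
\end{equation}
and $\Theta$ and $\tau$ change by bounded factors when their arguments are multiplied by a fixed constant. We take $\ve$ so small that $\dist_{H^1}\le\ve$ implies $\dist_{L^{q+1}}\le\ve_0$. Then $T=T_\ve(\lambda)$ is finite by Theorem \ref{thm:well}, and $N(t)\le\nu_0\le1$ on $[0,T]$ by \eqref{eq:eps0}.

\begin{proof}[Proof of the upper bound]
Let $n_j=2^j\delta^{1/2}$, and fix a constant $C_4\ge1$ with $N(0)\le C_4n_0$. Put $t_0=0$ and
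\[
 t_j=\max\{t\in[0,T]:N(t)\le C_4n_j\}\quad\text{for }j\ge1.
\]
This sequence is nondecreasing, and $t_j=T$ as soon as $n_j\ge1$. Suppose that $n_j<1$ and $t_j<t_{j+1}$. Then $N(t)\ge n_j$ on $[t_j,t_{j+1}]$, and $N(t)\le2C_4n_j$ at both endpoints. We take $R=R_0n_j^{-1/2}$, where $R_0\ge r_1$ and $C_0R_0^{-2}\le c_0/2$. By Proposition \ref{prop:virial} and Lemma \ref{lem:I},
\[
 \frac{c_0}2n_j(t_{j+1}-t_j)\le I_R(u(t_{j+1}))-I_R(u(t_j))\lesssim\Theta(R)\,n_j^{3/2}.
\]
Hence $t_{j+1}-t_j\lesssim\tau(n_j)$ by \eqref{eq:tau}. Since $\alpha-d/2\ge1$ and $\ell$ is nonincreasing, $\tau(n_j)\le2^{-j}\tau(n_0)$. Summing over $j$, we obtain $T\lesssim\tau(n_0)\approx\tau(a)$.
\end{proof}

\begin{proof}[Proof of the lower bound]
We have $|\cM_R(\lambda\phi)|\le2a\|\phi\|_2^2$ for every $R$. Thus we can fix a constant $C_5$ such that $n=C_5a$ satisfies
\begin{equation}\label{eq:n}
 N(0)<n,\qquad C_3|\cM_R(\lambda\phi)|\le n/2.
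\end{equation}
If $a$ is small, Lemma \ref{lem:dist}\,(2) shows that $N(t)\le n$ implies $\dist_{H^1}(u(t))<\ve$. So there is a first time $t_*\in(0,T)$ with $N(t_*)=n$.

Let $R=\rho n^{-1/2}$, where $0<\rho\le c_3^{1/2}$ is a constant to be chosen. We assume that $a$ is so small, depending on $\rho$, that $R\ge R_2$ and $e(R)\le\rho^2$. Until $\rho$ is fixed, the implicit constants do not depend on it. Lemma \ref{lem:mass} at time $t_*$ and \eqref{eq:n} give
\begin{equation}\label{eq:change}
 n\le2C_3\,|\cM_R(u(t_*))-\cM_R(u(0))|.
\end{equation}
To estimate the right-hand side, we use $\frac d{dt}\cM_R(u)=2\im\int\overline u\,\nabla\chi_R\cdot\nabla u\,dx$. By \eqref{eq:current} and the monotonicity of $\phi$,
\begin{align*}
 \Bigl|\frac d{dt}\cM_R(u)\Bigr|
 &\lesssim\frac1R\int_{R<|x|<2R}(\phi+|v|)\sqrt\sigma\,dx\\
 &\lesssim\int_{R<|x|<2R}\Bigl(\sigma+\frac{v^2+\phi^2}{R^2}\Bigr)dx
 \lesssim\frac R{\Theta(R)}\bigl(\cD_R(u)+R^{-2}\bigr).
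\end{align*}
Since $N(t)\le n$ on $[0,t_*]$ and $e(R)R^{-2}\le n$, Proposition \ref{prop:virial} and Lemma \ref{lem:I} yield
\[
 \int_0^{t_*}\cD_R(u(t))\,dt\lesssim\Theta(R)\,n^{3/2}+t_*R^{-2}.
\]
Inserting these two estimates into \eqref{eq:change}, we find that
\[
 n\lesssim Rn^{3/2}+\frac{t_*}{R\,\Theta(R)}=\rho n+\frac{t_*}{R\,\Theta(R)}.
\]
We now fix $\rho$ so small that the term $\rho n$ is absorbed by the left-hand side. By \eqref{eq:tau},
\[
 T>t_*\gtrsim nR\,\Theta(R)\approx\tau(n)\approx\tau(a).\qedhere
\]
\end{proof}

Finally, let $d=1$ and $2p+q<7$. Then $p<7/3$, so $\la x\ra\phi\in L^2(\R)$. Moreover, $\int\eta_0\phi\,dx=M'(0)>0$ by \cite[Theorem 3.1]{FH23} and \cite{H21,KLT22}. Since $\alpha-\frac12=\frac{5-p}{2(p-1)}$, the last assertion of Theorem \ref{thm:time} follows.

\begin{thebibliography}{99}

\bibitem{C03}
T.~Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics, vol.~10, American Mathematical Society, 2003.

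\bibitem{CGNT07}
S.-M.~Chang, S.~Gustafson, K.~Nakanishi, and T.-P.~Tsai, \emph{Spectra of linearized operators for NLS solitary waves}, SIAM J. Math. Anal. \textbf{39} (2007), 1070--1111.

\bibitem{FH21}
N.~Fukaya and M.~Hayashi, \emph{Instability of algebraic standing waves for nonlinear Schr\"odinger equations with double power nonlinearities}, Trans. Amer. Math. Soc. \textbf{374} (2021), 1421--1447.

\bibitem{FH23}
N.~Fukaya and M.~Hayashi, \emph{Instability of stationary solutions for double power nonlinear Schr\"odinger equations in one dimension}, arXiv:2304.14337.

\bibitem{FH26}
N.~Fukaya and M.~Hayashi, \emph{Instability theory of stationary solutions for nonlinear Schr\"odinger equations}, arXiv:2610.39830.

\bibitem{GSS87}
M.~Grillakis, J.~Shatah, and W.~Strauss, \emph{Stability theory of solitary waves in the presence of symmetry.~I}, J. Funct. Anal. \textbf{74} (1987), 160--197.

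\bibitem{H21}
M.~Hayashi, \emph{Sharp thresholds for stability and instability of standing waves in a double power nonlinear Schr\"odinger equation}, arXiv:2112.07540.

\bibitem{KLT22}
P.~Kfoury, S.~Le~Coz, and T.-P.~Tsai, \emph{Analysis of stability and instability for standing waves of the double power one dimensional nonlinear Schr\"odinger equation}, C. R. Math. Acad. Sci. Paris \textbf{360} (2022), 867--892.

\bibitem{KPR06}
M.~Klaus, D.~E.~Pelinovsky, and V.~M.~Rothos, \emph{Evans function for Lax operators with algebraically decaying potentials}, J. Nonlinear Sci. \textbf{16} (2006), 1--44.

\bibitem{K89}
M.~K.~Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. \textbf{105} (1989), 243--266.

\bibitem{MAKL96}
R.~W.~Micallef, V.~V.~Afanasjev, Yu.~S.~Kivshar, and J.~D.~Love, \emph{Optical solitons with power-law asymptotics}, Phys. Rev. E \textbf{54} (1996), 2936--2942.

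\bibitem{OT91}
T.~Ogawa and Y.~Tsutsumi, \emph{Blow-up of $H^1$ solution for the nonlinear Schr\"odinger equation}, J. Differential Equations \textbf{92} (1991), 317--330.

\bibitem{PS75}
L.~E.~Payne and D.~H.~Sattinger, \emph{Saddle points and instability of nonlinear hyperbolic equations}, Israel J. Math. \textbf{22} (1975), 273--303.

\bibitem{PG97}
D.~E.~Pelinovsky and R.~H.~J.~Grimshaw, \emph{Structural transformation of eigenvalues for a perturbed algebraic soliton potential}, Phys. Lett. A \textbf{229} (1997), 165--172.

\bibitem{SWY26}
J.~Shen, Y.~Wu, and C.~Yang, \emph{Orbital stability of solitary wave solutions of the derivative nonlinear Schr\"odinger equation in the endpoint case}, arXiv:2610.15507.

\bibitem{V81}
L.~V\'eron, \emph{Comportement asymptotique des solutions d'\'equations elliptiques semi-lin\'eaires dans $\R^N$}, Ann. Mat. Pura Appl. (4) \textbf{127} (1981), 25--50.

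\end{thebibliography}

\end{document}
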